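# Counting curve types with binary words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab and Souto bounded the number of types of curves with at most $K$ self-intersections on a closed surface, above and below, by exponentials in $\sqrt K$. We give a short proof of their theorem, with better constants. The upper bound is a count of binary words and uses no hyperbolic geometry. The only dynamical input for the lower bound is the ergodicity of the geodesic flow. A separate last section refines the word count to give the exact growth rate.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$ and Euler characteristic $\chi$. A *curve* is a free homotopy class of essential primitive closed curves. Its self-intersection number $\operatorname{si}(\gamma)$ is the least number of double points of a generic representative. Its *type* is its mapping class group orbit. Let $\mathcal O(K)$ be the number of types with $\operatorname{si}\le K$.

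Orienting curves changes $\mathcal O(K)$ by a factor of at most $2$. Allowing proper powers changes it by a factor of at most $K+1$, by the standard formula $\operatorname{si}(\gamma^k)=k^2\operatorname{si}(\gamma)+k-1$. Neither choice affects the results below.

### Previous results

Sapir [S] proved that $\log\mathcal O(K)$ lies between constant multiples of $\sqrt K$ and $\sqrt K\log K$. The best previous bounds we know of are the following.

**Theorem A** (Aougab–Souto [AS]). *For every $\delta>0$ and all sufficiently large $K$,*
$$e^{(\pi\sqrt{|\chi|}-\delta)\sqrt K}\le \mathcal O(K)\le e^{(4\sqrt{2|\chi|}+\delta)\sqrt K}.$$

Their upper bound uses circle packing uniformization, Bers' theorem, and a construction of nets in moduli space for the Lipschitz metric. Their lower bound uses geodesic currents, theorems of Huber and Lalley, a Lipschitz distance estimate of Lenzhen–Rafi–Tao, and the orbit count in Teichmüller space of Athreya–Bufetov–Eskin–Mirzakhani. Basmajian and Parlier [BP] showed that the last two inputs can be replaced by the properness of the mapping class group action on filling currents.

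Parlier [P] recently encoded curves by binary words. He showed that a fixed closed hyperbolic surface has at most $\operatorname{poly}(L)\,e^{2\pi\sqrt{(|\chi|+1)K}}$ curves with length at most $L$ and $\operatorname{si}\le K$. Since $2\pi>4\sqrt2$, this exponent is too large to give Theorem A in any genus.

### What is new

**Theorem 1.** *As $K\to\infty$,*
$$\pi\sqrt{2|\chi|}-o(1)\ \le\ \frac{\log\mathcal O(K)}{\sqrt K}\ \le\ \pi\sqrt{2(|\chi|+1)}+o(1).$$

This implies Theorem A, because $|\chi|\ge2$ gives $2\pi^2(|\chi|+1)\le3\pi^2|\chi|<32|\chi|$. The complete proof is in Sections 2 and 3, and it uses none of the results listed above.

For the upper bound we apply Parlier's encoding, which we reprove, to both orientations of a curve at once. The resulting words describe the curve twice. The main new observation is that this halves the exponent (Lemma 3).

For the lower bound we follow the plan of [AS] and count equidistributed geodesics, but we prove each step directly. Besides basic hyperbolic geometry, we use two textbook facts.

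* **Ergodicity** (Hopf [H], with Birkhoff's theorem). On a closed hyperbolic surface, the geodesic ray of almost every unit tangent vector equidistributes to the Liouville measure.
* **The Alexander method** [FM, §2.3]. There is a finite set of curves on $S$ such that only finitely many mapping classes fix them all.

Section 4 is not needed for Theorem A. It removes the "$+1$" from Theorem 1.

**Theorem 2.** $\displaystyle\lim_{K\to\infty}\frac{\log\mathcal O(K)}{\sqrt K}=\pi\sqrt{2|\chi|}$.

**Normalization.** The lower bound in [AS] is computed with the intersection form on currents, for which $i(\gamma,\gamma)=2\operatorname{si}(\gamma)$. In that normalization the quantity being counted is $\mathcal O(K/2)$. Theorem 1 implies Theorem A for this quantity as well. Theorem 2 shows that its growth rate is $\pi\sqrt{|\chi|}$, the value proposed in Conjecture 1 of [AS].

Implied constants may depend on $S$ and on fixed auxiliary choices, but never on $K$ or on the curve.

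## 2. The upper bound

### Counting words

A *signed word* is a word $W$ in the letters $0,1$ in which each letter also carries a sign. Let $W^+$ and $W^-$ be its subwords of positive and of negative letters. An *inversion* is a pair consisting of a $1$ and a later $0$, of any signs.

**Lemma 3.** *Fix $m$. Let $\mathcal W$ be a set of $m$-tuples $(W_e)$ of signed words. Suppose each tuple has total length $O(K^2)$ and at most $2K$ inversions in all. If both maps $(W_e)\mapsto(W_e^+)$ and $(W_e)\mapsto(W_e^-)$ are injective on $\mathcal W$, then*
$$\log|\mathcal W|\le\pi\sqrt{mK/3}+o(\sqrt K).$$

*Proof.* In a word with $z$ zeros, give position $i$ the *weight* $|i-z-\frac12|$. A *defect* is a $1$ in a position $i\le z$ or a $0$ in a position $i>z$. The two kinds of defect are equally numerous. The number of inversions is the sum of the positions of the zeros minus $(1+\dots+z)$. It therefore equals the total weight of the defects.

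Put $\varepsilon=K^{-1/4}$. Cut each word after position $z$. Cut each half into *blocks* according to the value of $\lfloor\log_{1+\varepsilon}(\text{weight})\rfloor$. The *profile* of a tuple records how many zeros and ones of each sign lie in each block. There are $O(K^{1/4}\log K)$ blocks, so there are $e^{o(\sqrt K)}$ profiles.

Suppose $N\ge1$ tuples share a profile. Let block $b$ contain $n_b^\pm$ letters of sign $\pm$, of which $d_b^\pm$ are defects. By injectivity, $N\le\prod_b\binom{n_b^\pm}{d_b^\pm}$ for each choice of sign. Multiplying the two inequalities gives
$$N^2\le\prod_b\binom{n_b^+}{d_b^+}\binom{n_b^-}{d_b^-}\le\prod_b\binom{n_b^++n_b^-}{d_b^++d_b^-}.$$

The right side counts the sets of positions having $d_b^++d_b^-$ elements in each block $b$. The defects of any of our tuples form such a set, of weight at most $2K$. Weights within a block differ by a factor of at most $1+\varepsilon$, so every such set has weight at most $M=2(1+\varepsilon)K$. Hence, for every $t>0$,
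$$N^2\le e^{tM}\prod_{j\ge0}\bigl(1+e^{-t(j+1/2)}\bigr)^{2m}\le\exp\Bigl(tM+\frac{m\pi^2}{6t}\Bigr).$$
The last step holds because $\log(1+e^{-x})$ is convex and has integral $\pi^2/12$ over $[0,\infty)$. Taking $t=\pi\sqrt{m/(6M)}$ gives $\log N\le\pi\sqrt{(1+\varepsilon)mK/3}$. Now sum over profiles. ∎

### Curves as paths

A *spine* is a trivalent graph $G\subset S$ whose complement is an open disc. Let $S^\circ$ be $S$ minus a point of that disc, so that $S^\circ$ deformation retracts to $G$. By Euler's formula, $G$ has $3(|\chi|+1)$ edges. Hence there are finitely many spines up to orientation-preserving homeomorphism. Fix one of each kind.

**Lemma 4.** *Let $K\ge1$. Every type with $\operatorname{si}\le K$ is represented by a closed non-backtracking path of length $O(K^2)$ in one of these spines. The path can be chosen homotopic in $S^\circ$ to a generic curve with at most $K$ double points.*

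*Proof.* Draw a representative $c$ with at most $K$ double points. Add arcs to obtain a graph with $O(K)$ edges whose faces are discs. Repeatedly delete an edge lying between two distinct faces, until one face remains. Puncture this face away from the deleted edges.

Each deleted edge is an embedded arc across the face. Push it to the boundary, on the side not containing the puncture, where it becomes a path of length $O(K)$. This turns $c$ into a path of length $O(K^2)$ in the remaining graph.

Contract a spanning tree and expand the resulting $4g$-valent vertex into a trivalent tree. This produces a spine and multiplies lengths by at most a constant. Finally, remove backtracking and apply a homeomorphism. ∎

### Paths as words

Fix one of the spines $G$. For each type that Lemma 4 places in $G$, choose such a path $\gamma$ and orient it.

A *passage* through a directed edge $e$ is an occurrence of $e$ in $\gamma$ (a positive passage) or in $\gamma^{-1}$ (a negative one). Its *future* is the infinite sequence of left and right turns that follows it. Distinct passages through $e$ have distinct futures, since $\gamma$ is primitive and no nontrivial element of a free group is conjugate to its inverse.

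Order the passages through $e$ lexicographically by their futures, with left before right. Write $0$ for each passage that enters $e$ from the left and $1$ for each that enters from the right. This gives a signed word $W_e$ for each of the $m=6(|\chi|+1)$ directed edges. The total length is $O(K^2)$. We check the other hypotheses of Lemma 3.

*There are at most $2K$ inversions.* The universal cover of $G$ is a planar tree. An inversion in $W_e$ gives two lifts of $\gamma$ whose common segment begins with a lift of $e$. One arrives from the right and leaves to the left, and the other does the opposite. Their ends are linked, so the corresponding lifts of any representative in $S^\circ$ must cross. Distinct deck orbits of such pairs give distinct double points, so there are at most $K$ orbits. Each orbit is counted at most twice, once from each end of the common segment.

*The words $W_e^+$ determine $\gamma$.* Consider only positive passages. Let $f$ and $f'$ be the left and right continuations of $e$. The word $W_f^+$ shows which passages through $f$ came from $e$. Say there are $k$ of them. By the definition of the order, they are the successors of the first $k$ passages through $e$, in the same order. The remaining passages through $e$ are matched in the same way with letters of $W_{f'}^+$. So we know the successor of every passage, and hence we know $\gamma$.

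By the same argument, the words $W_e^-$ determine $\gamma^{-1}$.

Applying Lemma 3 to each of the finitely many spines gives
$$\log\mathcal O(K)\le\pi\sqrt{2(|\chi|+1)K}+o(\sqrt K).$$
This is the upper bound of Theorem 1. ∎

The encoding for one orientation is Parlier's [P]. The decoding step is the one familiar from the Gessel–Reutenauer bijection [GR] and the Burrows–Wheeler transform.

## 3. The lower bound

Fix a hyperbolic structure $X=\Gamma\backslash\mathbb H^2$ on $S$. Let $\mu$ be the Liouville probability measure on $T^1X=\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$. For an oriented geodesic segment or closed geodesic $\gamma$, let $\mu_\gamma$ be the uniform probability measure on its tangent vectors. Fix a metric for the weak-* topology on probability measures on $T^1X$.

For primitive closed geodesics $\gamma$ and $\beta$, let $i(\gamma,\beta)$ be the number of pairs of parameters at which they cross transversally. Since primitive geodesics intersect minimally, $i$ is invariant under mapping classes and $i(\gamma,\gamma)=2\operatorname{si}(\gamma)$. Write $\ell$ for length, and put $\kappa=1/(\pi^2|\chi|)$.

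The first lemma is a form of Crofton's formula; compare [B, L].

**Lemma 5.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\mu_\gamma$ is within $\eta$ of $\mu$, then for every $\beta$,*
$$1-\varepsilon\le\frac{i(\gamma,\beta)}{\kappa\,\ell(\gamma)\ell(\beta)}\le1+\varepsilon.$$

*Proof.* Fix $r>0$ smaller than half the systole, so that two geodesic segments of length $r$ cross at most once. For $w\in T^1X$, let $\Omega_w$ be the set of $v\in T^1X$ such that the segments of length $r$ starting at $v$ and at $w$ cross transversally.

Parametrize $\Omega_w$ by the two crossing times $s,t\in[0,r]$ and the crossing angle $\theta$. The volume element is $|\sin\theta|\,ds\,dt\,d\theta$, and $T^1X$ has volume $4\pi^2|\chi|$. So $\mu(\Omega_w)=\kappa r^2$. Each crossing of $\gamma$ with $\beta$ accounts for an $r\times r$ square of starting times, so
$$\int\mu_\gamma(\Omega_w)\,d\mu_\beta(w)=\frac{r^2\,i(\gamma,\beta)}{\ell(\gamma)\ell(\beta)}.$$
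It thus suffices to show that $\nu(\Omega_w)\to\mu(\Omega_w)$ uniformly in $w$ as $\nu\to\mu$.

We have $\Omega_w=w\Omega$ for a fixed bounded set $\Omega\subset\mathrm{PSL}_2(\mathbb R)$ whose boundary has measure zero. Choose compactly supported continuous functions $f^-\le1_\Omega\le f^+$ with integrals as close as we please. Summing over the fibres of $x\mapsto wx$ gives continuous functions $f_w^-\le1_{\Omega_w}\le f_w^+$ with the same integrals. They depend continuously on $w$, so they form a compact subset of $C(T^1X)$. Weak-* convergence of probability measures is uniform on such subsets. ∎

**Lemma 6.** *Let $\eta>0$. There is $c>0$ such that, for large $L$, at least $ce^L/L$ primitive closed geodesics $\gamma$ have $\ell(\gamma)\le L$ and $\mu_\gamma$ within $\eta$ of $\mu$.*

*Proof.* By ergodicity and Fubini's theorem, there is a point $o\in\mathbb H^2$ from which almost every ray equidistributes. So for large $T$, at least half of the points $x$ on the circle of radius $T$ about $o$ have $\mu_{[o,x]}$ within $\eta/2$ of $\mu$. We close these segments up using a finite set of correcting elements, in the spirit of [AMS].

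Conjugate $\Gamma$ so that $o$ is the fixed point of $\mathrm{SO}(2)$. Then the operator norm and the translation length of $a\in\Gamma$ satisfy
$$\|a\|=e^{d(o,ao)/2},\qquad|\operatorname{tr}a|=2\cosh(\ell(a)/2).$$
If $A,B\in\Gamma$ have no common fixed point at infinity, then $I,A,B,AB$ form a basis of the $2\times2$ matrices, as one sees by diagonalizing $A$. Call this basis $h_1,\dots,h_4$. Then $M\mapsto\max_k|\operatorname{tr}(Mh_k)|$ is a norm, so it is comparable to $\|M\|$. Thus for every $b\in\Gamma$ there is $k$ with $\ell(bh_k)\ge d(o,bo)-O(1)$.

Given $x$ as above, choose $b$ with $d(bo,x)\le\operatorname{diam}X$, and put $a=bh_k$. Then $d(ao,x)=O(1)$ and $\ell(a)=T+O(1)$. Let $y$ be the point of the axis of $a$ nearest to $o$. The standard identity
$$\sinh\tfrac12d(o,ao)=\cosh d(o,y)\,\sinh\tfrac12\ell(a)$$
gives $d(o,y)=O(1)$. So the endpoints of $[y,ay]$ are within $O(1)$ of those of $[o,x]$. In $\mathbb H^2$, two such segments and their tangent vectors approach each other exponentially fast away from the ends. Hence for large $T$, uniformly in $x$, the closed geodesic $\gamma$ of $a$ has $\mu_\gamma$ within $\eta$ of $\mu$.

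It remains to count. The circle has length $2\pi\sinh T$, and a given $a$ arises only from an arc of length $O(1)$. So we obtain at least a constant times $e^T$ elements $a$.

Only $O(Te^{T/2})$ of them are proper powers. Indeed, the exponent is $O(T)$, and the root has the same axis, so it moves $o$ by at most $T/2+O(1)$. By area there are $O(e^{T/2})$ such roots.

Finally, a closed geodesic of length $T+O(1)$ has $O(T)$ lifts passing within $O(1)$ of $o$, so it arises from $O(T)$ elements $a$. Take $T$ to be $L$ minus a suitable constant. ∎

*Proof of the lower bound in Theorem 1.* Fix $0<\varepsilon\le\frac12$, take $\eta$ from Lemma 5, and put
$$L=\pi\sqrt{2|\chi|K/(1+\varepsilon)}.$$
Call the geodesics given by Lemma 6 *good*. Lemma 5 with $\beta=\gamma$ shows that they satisfy $\operatorname{si}(\gamma)\le(1+\varepsilon)\kappa L^2/2=K$.

Let $\gamma$ be a shortest good geodesic of its type, and let $\phi$ be a mapping class such that $\phi\gamma$ is also good. Apply Lemma 5 to both sides of $i(\phi\gamma,\phi\beta)=i(\gamma,\beta)$. This gives $\ell(\phi\beta)\le3\ell(\beta)$ for every curve $\beta$.

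There are finitely many curves of bounded length. By the Alexander method, $\phi$ therefore lies in a finite set depending only on $X$. So each type contains $O(1)$ good geodesics, and $\log\mathcal O(K)\ge L-\log L-O(1)$. Since $\varepsilon$ is arbitrary, the bound follows. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. The exact growth rate

To prove Theorem 2 we repeat the encoding with $6|\chi|$ words, using an ideal triangulation of $X$ itself in place of a spine.

**The triangulation.** Fix a geodesic pants decomposition of $X$ and orient its cuffs. Cut each pair of pants into two ideal triangles whose sides spiral to the cuffs in the chosen directions (see [T]). This gives $2|\chi|$ triangles.

In $\mathbb H^2$, call the lifts of their sides *edges* and the lifts of the cuffs *walls*. The walls form a locally finite family, and edges accumulate only on walls. Every ideal vertex is an endpoint of a wall. On each side of a wall there is a fan of edges that share its forward endpoint and converge to it.

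By Lemma 4, each type with $\operatorname{si}\le K$ contains a geodesic $\gamma$ of length $O(K^2)$. Choose one for each type and orient it. Discard the finitely many that are cuffs.

A *line* is a lift of $\gamma$ (positive) or of $\gamma^{-1}$ (negative). Distinct axes of $\Gamma$ share no endpoint. So distinct lines have distinct forward endpoints, and no line ends at an endpoint of an edge or wall. We will use the following bound.

$(*)$ *For fixed disjoint closed arcs $I,J\subset\partial\mathbb H^2$, only $O(K^2)$ lines run from $I$ to $J$.*

It holds because all such lines meet a fixed compact set.

**The words.** Modulo $\Gamma$ there are $6|\chi|$ edges $e$ equipped with a crossing direction. Let $a$ and $b$ be the left and right ends of $e$. Let $c$ and $p$ be the third vertices of the triangles behind and ahead of $e$, respectively.

Order the lines that cross $e$ in the given direction by their forward endpoints, from $a$ to $b$. Write $0$ for those that enter the triangle $abc$ through the side $ca$, and $1$ for those that enter through $cb$. By $(*)$, the forward endpoints accumulate only at $a$ and $b$. So we obtain a signed word $W_e$, possibly infinite in either direction, with a marked gap at $p$.

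An inversion gives two crossing lifts of $\gamma$. The edges crossed by both lifts form an interval among the edges crossed by either one. The edge $e$ is an end of this interval, directed inwards. As in Section 2, there are therefore at most $2K$ inversions in all.

By $(*)$, only $O(K^2)$ zeros lie to the right of $p$, and each is preceded by at most $2K$ ones. The symmetric statement holds on the left. So there is $R=O(K^2)$, independent of $\gamma$, such that the letters more than $R$ places from $p$ are all $0$ on the left and all $1$ on the right. Let $V_e$ be the finite word formed by the letters at most $R$ places from $p$.

**Extra data.** Number the positive lines crossing $e$ by $1,2,\dots$ going right from $p$, and by $-1,-2,\dots$ going left. Call this number the *rank* of the line at $e$.

For each wall with a crossing direction, modulo $\Gamma$, fix edges $e_-$ and $e_+$ in the fans before and after it. Let $a$ be their common endpoint, and let $p_\pm$ be their marked points. Then:

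* every line that crosses $e_-$ and ends between $a$ and $p_+$ also crosses $e_+$;
* by $(*)$, all but $O(K^2)$ of the lines that cross $e_+$ and end between $a$ and $p_+$ also cross $e_-$;
* by $(*)$, only $O(K^2)$ lines cross $e_-$ and end between $p_+$ and $p_-$.

So for positive lines that cross both edges and end close enough to $a$, the ranks at $e_-$ and $e_+$ differ by a constant of size $O(K^2)$. Call it the *shift*.

Record the shifts, the position of the marked gap in each $V_e^+$, and one pair $(e,\pm1)$ such that some positive line has rank $\pm1$ at $e$. Record the same data for negative lines. There are $K^{O(1)}$ possible records.

**Claim.** *The record and the words $V_e^+$ determine $\gamma$.*

*Proof.* Suppose $\gamma$ and $\gamma'$ share these data. By the record, they have positive lines $\lambda$ and $\lambda'$ with the same rank at some edge $e_0$. We show that equality of ranks propagates forwards.

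*Across a triangle.* Suppose both lines have rank $-k<0$ at $e$; positive ranks are symmetric. Both lines next cross the edge $e'=ap$. The positive lines of negative rank at $e$ are exactly the positive lines labelled $0$ at $e'$, in the same order. So each of $\lambda,\lambda'$ is the $k$th zero from the right in its word $W_{e'}^+$. The rank of that zero is determined by $V_{e'}^+$ and its marked gap, because the omitted letters are zeros on the left and ones on the right. Thus the ranks agree at $e'$.

*Across a wall.* Suppose the successive edges obtained in this way converge to a wall. Both lines cross the wall, since neither ends at one of its endpoints. Let $h$ be the generator of its stabilizer for which $h^ne_\pm$ converge to the wall as $n\to\infty$. For large $n$, the ranks agree at $h^ne_-$. Also, $h^{-n}\lambda$ and $h^{-n}\lambda'$ cross both $e_-$ and $e_+$ and end arbitrarily close to $a$. Since the shifts agree, the ranks agree at $h^ne_+$.

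Now suppose the forward endpoints $\xi,\xi'$ of $\lambda,\lambda'$ differ. Join a point behind $e_0$ to the geodesic $\xi\xi'$ by a compact segment. Every later edge or wall crossed by both lines meets this segment. The successive edges therefore converge to a wall meeting the segment. We cross that wall and repeat. This gives infinitely many walls meeting a compact segment, contradicting local finiteness. So $\xi=\xi'$, and $\gamma=\gamma'$. ∎

In the same way, the record and the words $V_e^-$ determine $\gamma$. Apply Lemma 3 with $m=6|\chi|$ to the tuples $(V_e)$ having a given record, and sum over records. This gives
$$\log\mathcal O(K)\le\pi\sqrt{2|\chi|K}+o(\sqrt K).$$
Together with the lower bound of Theorem 1, this proves Theorem 2. ∎

## References

[AMS] H. Abels, G. Margulis, G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995).

[AS] T. Aougab, J. Souto, *Counting curve types*, arXiv:1606.06067 (2016).

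[B] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).

[BP] A. Basmajian, H. Parlier, *A topological version of Huber's theorem*, arXiv:2609.02274 (2026).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GR] I. Gessel, C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993).

[H] E. Hopf, *Fuchsian groups and ergodic theory*, Trans. Amer. Math. Soc. 39 (1936).

[L] S. Lalley, *Statistical regularities of self-intersection counts for geodesics on negatively curved surfaces*, arXiv:1111.2060 (2011).

[P] H. Parlier, *Counting curves with bounded intersection*, arXiv:2610.32723 (2026).

[S] J. Sapir, *Orbits of non-simple closed curves on a surface*, arXiv:1602.09093 (2016).

[T] W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
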